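# Distances between Local Unitary Classes of Symmetric Mixed States

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Multiaxial Representation (MAR), with oriented axes, decides whether two symmetric $N$-qubit mixed states are local unitary (LU) equivalent. We show that it also gives the exact distance between any two LU classes. The minimum over $N$ independent unitaries equals the minimum over one rotation of the axes, for the trace, Bures and Hilbert–Schmidt distances, the relative entropy and a general class of divergences. The previously known case is the overlap of pure states. For symmetric states of $N$ qudits, we prove that one collective unitary attains the LU distance within a factor $109\sqrt d$, whatever the value of $N$. Perturbed GHZ states show that the order $\sqrt d$ is optimal for every $N\ge4$, and that equality already fails for four qutrits. For qubit density matrices that are only permutation invariant, a collective rotation and a half-turn of a single qubit attain the LU Bures distance within an absolute constant.

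## 1. Introduction

The LU class of an $N$-party state $\rho$ consists of the states $U\rho U^\dagger$ with $U=U_1\otimes\cdots\otimes U_N$. All its members carry the same entanglement. A state prepared in the laboratory never lies exactly in a prescribed class, so a classification should also say how far apart two classes are.

Ashourisheikhi and Sirsi [1] sorted symmetric $N$-qubit mixed states by the degeneracies of their axes in the MAR of Ramachandran and Ravishankar [2]. This gives a necessary condition for LU equivalence. Serrano-Ensástiga and Braun [3] explained how the orientations of the axes make the representation one-to-one. Classification by axes rests on the fact that LU equivalent symmetric states are related by a *collective* unitary $V^{\otimes N}$. For qubits this is due to Mathonet et al. [4] and Cenci, Lyons and Walck [5]. For pure qudit states it is due to Migdał, Rodriguez-Laguna and Lewenstein [6]; see also [7]. These theorems concern exact equivalence. The closest result on inequivalent states is that of Neven, Mathonet, Gühne and Bastin [8]: the largest LU overlap of two symmetric pure qubit states is attained collectively. When one of the states is a product state, this holds in every dimension [9].

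We determine how much is lost by using only collective unitaries, for mixed states and in every local dimension $d$. Let $\kappa(N,d)$ be the least constant such that

$$\text{distance up to collective unitaries}\ \le\ \kappa(N,d)\times\text{distance up to LU}$$

for all symmetric states. For each of the trace, Bures and Hilbert–Schmidt distances we prove

$$\kappa(N,2)=1,\qquad \frac{\sqrt d}{\pi}\le\kappa(N,d)\le109\sqrt d. \tag{1}$$

Only the lower bound requires $N\ge4$. The exact theorems for states on the symmetric subspace are the case of distance zero.

Section 2 fixes notation and recalls the MAR. Section 3 proves the qubit equality and applies it to some familiar states. Sections 4 and 5 prove the upper and lower bounds in (1). Section 6 treats permutation invariant qubit states.

## 2. Symmetric States

Let $N,d\ge2$ and $\mathcal H=(\mathbb C^d)^{\otimes N}$. Let $P$ project onto the symmetric subspace $\mathcal S$, and put $Q=1-P$. As in [1], a state is *symmetric* if $\rho=P\rho P$. Superscripts in parentheses indicate the sites on which an operator acts. The symbol $\|\cdot\|$ denotes the vector or operator norm, and $|X|=(X^\dagger X)^{1/2}$.

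### 2.1 Distances between Classes

For a function $D$ of two states, put

$$D^{\rm LU}(\sigma,\rho)=\inf_{U_1,\dots,U_N}D(\sigma,U\rho U^\dagger),\qquad D^{\rm col}(\sigma,\rho)=\inf_V D(\sigma,V^{\otimes N}\rho V^{\dagger\otimes N}).$$

Clearly $D^{\rm LU}\le D^{\rm col}$. The trace, Hilbert–Schmidt and Bures distances are

$$D_1=\tfrac12\|\sigma-\rho\|_1,\qquad D_2=\|\sigma-\rho\|_2,\qquad D_B=\big(2-2\|\sqrt\sigma\sqrt\rho\|_1\big)^{1/2}.$$

By Uhlmann's theorem [10], $D_B$ is the least distance between purifying vectors of the two states.

Call $D$ *admissible* if it does not increase under quantum channels and if, for every probability vector $(p_a)$,

$$D\Big(\sum_ap_a\sigma_a\otimes|a\rangle\langle a|,\ \sum_ap_a\rho_a\otimes|a\rangle\langle a|\Big)\ge\min_aD(\sigma_a,\rho_a). \tag{2}$$

Examples are $D_1$, $D_B$, the relative entropy and the sandwiched Rényi divergences of finite order at least $1/2$. In each case (2) holds because a strictly monotone function of $D$ averages over $a$.

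### 2.2 Multiaxial Representation

A symmetric qubit state has the Fano expansion

$$\rho=\frac1{N+1}\sum_{k=0}^N\sum_{q=-k}^kt^k_q\,\tau^{k\dagger}_q,\qquad \operatorname{Tr}(\tau^{k\dagger}_q\tau^{k'}_{q'})=(N+1)\delta_{kk'}\delta_{qq'}. \tag{3}$$

The $t^k_q$ are the orthonormal spherical components of a real symmetric traceless tensor $t^k$ on $\mathbb R^3$. The MAR [2, 3] writes

$$t^k=r_k\,[n_{k1},\dots,n_{kk}],\qquad r_k\ge0,$$

where the bracket is the symmetric traceless part of the product of the unit vectors $n_{ki}$. If $r_k>0$, these vectors are unique up to their order and the reversal of an even number of them. Collective unitaries act by applying one arbitrary $R\in SO(3)$ to all the vectors.

## 3. Classification of Qubit States with Exact Distances

### 3.1 Local Unitaries as Random Rotations

Let $d=2$. We use Banach's theorem [11]: for a symmetric $N$-linear form $L$ on a real Euclidean space,

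$$\max_{\|q_i\|=1}|L(q_1,\dots,q_N)|=\max_{\|q\|=1}|L(q,\dots,q)|.$$

Our first step is an operator form of the pure-state result of [8]. Let $\mathcal C$ be the convex hull of the operators $V^{\otimes N}P$ with $V\in U(2)$. We claim that $PUP\in\mathcal C$. The set $\mathcal C$ is compact and invariant under multiplication by phases, so we may take $U_i\in SU(2)$.

The group $SU(2)$ is the unit sphere of its four-dimensional real span, the quaternions. For every real linear functional $\ell$, the form $\ell\big(P(q_1\otimes\cdots\otimes q_N)P\big)$ is symmetric and multilinear on this space. Banach's theorem gives $\ell(PUP)\le\max_{\mathcal C}\ell$. No hyperplane therefore separates $PUP$ from $\mathcal C$, and

$$PUP=\sum_{a=1}^mp_aV_a^{\otimes N}P \tag{4}$$

for some probabilities $p_a$ and unitaries $V_a$.

Equation (4) describes only the part of $U\rho U^\dagger$ inside $\mathcal S$. To account for the rest, define on $\mathcal S+U\mathcal S$ the map

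$$J(x+Uy)=\sum_a\sqrt{p_a}\,\big(x+V_a^{\otimes N}y\big)\otimes|a\rangle,\qquad x,y\in\mathcal S.$$

By (4), the right side has squared norm

$$\|x\|^2+\|y\|^2+2\operatorname{Re}\langle x|U|y\rangle=\|x+Uy\|^2.$$

Hence $J$ is well defined and isometric. Extend it to an isometry from $\mathcal H$ into $\mathcal H\otimes\mathbb C^m$, and then dephase the last factor. The resulting channel $\Lambda$ satisfies, for all symmetric $\sigma$ and $\rho$,

$$\Lambda(\sigma)=\sum_ap_a\,\sigma\otimes|a\rangle\langle a|,\qquad \Lambda(U\rho U^\dagger)=\sum_ap_a\,V_a^{\otimes N}\rho V_a^{\dagger\otimes N}\otimes|a\rangle\langle a|.$$

For admissible $D$, monotonicity and (2) now give $D(\sigma,U\rho U^\dagger)\ge D^{\rm col}(\sigma,\rho)$.

For the Hilbert–Schmidt distance we have

$$D_2(\sigma,U\rho U^\dagger)^2=\operatorname{Tr}\sigma^2+\operatorname{Tr}\rho^2-2\|\sqrt\sigma\,PUP\sqrt\rho\|_2^2,$$

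and the same inequality follows from (4) and convexity of the norm. Thus we obtain the following.

**Theorem 1.** *For all symmetric $N$-qubit states, $D^{\rm LU}=D^{\rm col}$ whenever $D$ is admissible or $D=D_2$.*

### 3.2 Distances in the Multiaxial Representation

Let $\rho$ and $\sigma$ have MAR data $(r_k,n_{ki})$ and $(r'_k,n'_{ki})$. Theorem 1 and (3) give

$$D_2^{\rm LU}(\sigma,\rho)^2=\frac1{N+1}\min_{R\in SO(3)}\sum_{k=1}^N\big\|r'_k[n'_{k1},\dots,n'_{kk}]-r_k[Rn_{k1},\dots,Rn_{kk}]\big\|^2. \tag{5}$$

The right side vanishes exactly when the radii agree and one rotation matches the axes of all nonzero ranks, with an even number of reversals in each rank. This recovers the exact classification and, in particular, the necessary condition of [1].

The LU trace distance can also be computed efficiently. Replacing $V$ by $V'$ changes $D_1(\sigma,V^{\otimes N}\rho V^{\dagger\otimes N})$ by at most $N\|V-V'\|$. A grid on the three-sphere $SU(2)$ therefore gives $D_1^{\rm LU}$ within $\eta$ from $O(N^3/\eta^3)$ eigenvalue problems of size $N+1$.

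### 3.3 States with Collinear Axes

Consider states diagonal in the Dicke basis. Up to rotation, these include the pure separable, W and uniaxial states of [1]. Put $a_k=t^k_0(\rho)$ and $b_k=t^k_0(\sigma)$. In terms of the Legendre polynomials $\mathsf P_k$, equation (5) becomes

$$D_2^{\rm LU}(\sigma,\rho)^2=\frac1{N+1}\min_{-1\le u\le1}\sum_{k=1}^N\big(a_k^2+b_k^2-2a_kb_k\mathsf P_k(u)\big).$$

Thus, for any two mixtures of Dicke states, the optimization over $3N$ angles reduces to minimizing a polynomial in one variable.

## 4. Classification of Qudit States with Controlled Distances

Let $\mathcal E$ be any finite-dimensional auxiliary space, and call the vectors of $\mathcal S\otimes\mathcal E$ symmetric. They need not be normalized. Fix a symmetric $\psi$ and a local unitary $U$, and put $\varepsilon=\|QU\psi\|$. We shall construct $V\in U(d)$ with

$$\|(U-V^{\otimes N})\psi\|\le54\sqrt d\,\varepsilon. \tag{6}$$

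### 4.1 Moving an Operator between Sites

For symmetric $\chi$, define the Hilbert seminorm

$$\delta(X)=\delta_\chi(X)=\|(X^{(1)}-X^{(2)})\chi\|.$$

Any other pair of sites gives the same value. The exact theory [4, 6] studies the operators with $\delta(X)=0$, and the use of a third site below follows [6]. We need three quantitative facts.

First, if $X$ is normal with spectral projections $E_z$, then

$$\delta(f(X))^2=\sum_{z,w}|f(z)-f(w)|^2\,\|E_z^{(1)}E_w^{(2)}\chi\|^2. \tag{7}$$

In particular, $\delta(e^{itX})\le|t|\,\delta(X)$ for Hermitian $X$.

Second, if Hermitian $Y_1,\dots,Y_N$ have sum zero, then

$$\Big\|\sum_iY_i^{(i)}\chi\Big\|^2=\frac12\sum_i\delta(Y_i)^2. \tag{8}$$

Indeed, writing $\langle X\rangle=\langle\chi|X|\chi\rangle$, the cross terms add up to $\sum_{i\ne j}\langle Y_i^{(1)}Y_j^{(2)}\rangle=-\sum_i\langle Y_i^{(1)}Y_i^{(2)}\rangle$.

Third, for $N\ge3$ and unitary $W$,

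$$\delta_{W^{\otimes N}\chi}(Y)=\delta(W^\dagger YW)\le\delta(Y)+4\|Y\|\,\delta(W). \tag{9}$$

The first two expressions equal $\|(Y^{(1)}-Y^{(2)})W^{(1)}W^{(2)}\chi\|$. The bound follows because $W^{(1)}W^{(2)}\chi$ is within $2\delta(W)$ of $(W^{(3)})^2\chi$.

### 4.2 Smoothing the State

We want a bound of order $\varepsilon^2$ on $\sum_i\delta(U_r^\dagger U_i)^2$ for some reference site $r$. A small component of $\psi$ can contribute to all $N$ terms, so we first modify $\psi$ slightly.

Let $\Pi_{ij}$ project onto the antisymmetric subspace of sites $i,j$. Put

$$G=\frac1N\sum_{i<j}\Pi_{ij},\qquad A=PU^\dagger GUP\ge0,\qquad M=\binom N2.$$

Note that $G=QG$. With $C_{ij}=U_i^\dagger U_j$, define the two-site operators

$$g_{ij}=\tfrac14|C_{ij}\otimes1-1\otimes C_{ij}|^2,\qquad g=\sum_{i<j}g_{ij}.$$

They commute with the swap, and $0\le g\le M$.

On vectors invariant under the swap of $i$ and $j$, the operator $U^\dagger\Pi_{ij}U$ acts as $\frac12(1-C_{ij}^{(i)}C_{ij}^{\dagger(j)})$. Hence, for symmetric $\chi$ and distinct $i,j,k,l$,

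$$\|\Pi_{ij}U\chi\|^2=\langle g_{ij}^{(12)}\rangle=\tfrac14\delta(C_{ij})^2,\qquad \|\Pi_{ij}\Pi_{kl}U\chi\|^2=\langle g_{ij}^{(12)}g_{kl}^{(34)}\rangle. \tag{10}$$

In particular $\langle g^{(12)}\rangle=N\langle A\rangle$. On $\mathcal S$ we therefore have $A=(NM)^{-1}\sum_eg^{(e)}$, where $e$ runs over the pairs of sites.

We now compare $\|GU\chi\|$ with $\|A\chi\|$. Each pair $e$ meets $2N-3$ pairs $f$, counting itself. For these use $\Pi_e\Pi_f+\Pi_f\Pi_e\le\Pi_e+\Pi_f$. For disjoint pairs use (10) and the positivity of the $g_{ij}$. This gives

$$\|GU\chi\|^2\le\Big(2-\frac3N\Big)\langle A\rangle+\frac{\langle g^{(12)}g^{(34)}\rangle}{N^2}, \tag{11}$$

where the last term is absent for $N\le3$. For $N\ge4$, take the expectation of

$$\Big(\sum_eg^{(e)}\Big)^2=\sum_{e\cap f=\emptyset}g^{(e)}g^{(f)}+\sum_{a=1}^N\Big(\sum_{e\ni a}g^{(e)}\Big)^2-\sum_e(g^{(e)})^2.$$

Dropping the middle sum and using $g^2\le Mg$, we find

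$$N^2M^2\|A\chi\|^2\ge M\binom{N-2}2\langle g^{(12)}g^{(34)}\rangle-M^2N\langle A\rangle.$$

Since $M\le6\binom{N-2}2$, the last term of (11) is at most $6\|A\chi\|^2+6\langle A\rangle/N$. Thus, for all $N\ge2$,

$$\|GU\chi\|^2\le6\|A\chi\|^2+3\langle A\rangle. \tag{12}$$

Choose $\chi=(1+2A)^{-1}\psi$, which is symmetric and satisfies $\psi-\chi=2A\chi$. Put $\Delta=\|\psi-\chi\|^2+2\langle A\rangle$. By (12),

$$\Delta=2\langle\psi|A|\chi\rangle=2\langle QU\psi|GU\chi\rangle\le2\varepsilon\sqrt{3\Delta/2},$$

so $\Delta\le6\varepsilon^2$. Also $\langle A\rangle=(8N)^{-1}\sum_{r,i}\delta(C_{ri})^2$ by (10). Hence there is a site $r$ such that, with $C_i=U_r^\dagger U_i$,

$$\|\psi-\chi\|^2\le6\varepsilon^2,\qquad\sum_i\delta(C_i)^2\le24\varepsilon^2. \tag{13}$$

### 4.3 Choosing Logarithms

The eigenvalues of a unitary $C$ divide the circle into at most $d$ arcs. Their lengths satisfy $\sum l_a^2\ge4\pi^2/d$. Select an arc with probability proportional to $l_a^2$ and place a branch cut inside it. Measuring angles from the point opposite the cut gives $C=e^{i\gamma}e^{iX}$, with $X$ Hermitian and $\|X\|\le\pi$.

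Take two eigenvalues $z,w$ at angular distance $\theta\le\pi$. The cut lies on the shorter arc between them with probability at most $d\theta^2/4\pi^2$. The corresponding eigenvalues of $X$ then differ by at most $2\pi$, and otherwise they differ by $\theta$. Their mean squared difference is at most

$$(d+1)\theta^2\le\frac{\pi^2}4(d+1)|z-w|^2\le4d\,|z-w|^2.$$

By (7), some cut gives $\delta(X)^2\le4d\,\delta(C)^2$. Thus (13) allows us to write

$$C_i=e^{i\gamma_i}e^{iX_i},\qquad\|X_i\|\le\pi,\qquad s^2:=\sum_i\delta(X_i)^2\le96d\,\varepsilon^2. \tag{14}$$

This is the only step in which $d$ enters.

### 4.4 Averaging the Logarithms

Let $\bar X=N^{-1}\sum_iX_i$, so that $N\delta(\bar X)^2\le s^2$. Put $X_i(t)=e^{-it\bar X}X_ie^{it\bar X}$. These operators also have mean $\bar X$. Duhamel's formula and (8) give

$$\Big\|\Big(\bigotimes_ie^{iX_i}-(e^{i\bar X})^{\otimes N}\Big)\chi\Big\|\le\int_0^1\Big\|\sum_i(X_i(t)-\bar X)^{(i)}\chi\Big\|\,dt\le\int_0^1\Big(\frac12\sum_i\delta(X_i(t))^2\Big)^{1/2}dt.$$

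The last step uses the fact that subtracting the mean cannot increase a sum of squared Hilbert seminorms.

For $N\ge3$, equation (9) gives $\delta(X_i(t))\le\delta(X_i)+4\pi t\,\delta(\bar X)$. For $N=2$, the operator $X_r$ is scalar, so $X_i(t)=X_i$ and the same bound holds. Therefore

$$\Big\|\Big(\bigotimes_ie^{iX_i}-(e^{i\bar X})^{\otimes N}\Big)\chi\Big\|\le\frac{1+2\pi}{\sqrt2}\,s. \tag{15}$$

Take $V=e^{i\bar\gamma}U_re^{i\bar X}$, where $\bar\gamma$ is the mean of the $\gamma_i$. Equations (13)–(15) yield

$$\|(U-V^{\otimes N})\psi\|\le\big(2\sqrt6+(1+2\pi)\sqrt{48d}\,\big)\varepsilon\le54\sqrt d\,\varepsilon,$$

which is (6).

### 4.5 Mixed States

Let $\rho$ and $\sigma$ be symmetric. Choose purifications $\psi$ and $\phi$ of them with $\|\phi-U\psi\|=D_B(\sigma,U\rho U^\dagger)$. Both are symmetric vectors, so $\|QU\psi\|\le\|\phi-U\psi\|$. Then (6) gives $D_B^{\rm col}\le(1+54\sqrt d)D_B^{\rm LU}$.

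For $p=1,2$ we have

$$\|QU\rho\|_p\le\|U\rho U^\dagger-\sigma\|_p,\qquad\|U\rho U^\dagger-V^{\otimes N}\rho V^{\dagger\otimes N}\|_p\le2\|(U-V^{\otimes N})\rho\|_p,$$

the first because $Q\sigma=0$. The bound $D_p^{\rm col}\le(1+108\sqrt d)D_p^{\rm LU}$ will therefore follow from

$$\inf_V\|(U-V^{\otimes N})\rho\|_p\le54\sqrt d\,\|QU\rho\|_p. \tag{16}$$

An operator with range in $\mathcal S$ is a symmetric vector for the Hilbert–Schmidt norm. For $p=2$, apply (6) to $\rho$ itself. For $p=1$, put $\Omega=|QU\rho|+\eta1$ with $\eta>0$, and apply (6) to $\rho\Omega^{-1/2}$. Since $\|QU\rho\Omega^{-1/2}\|_2^2\le\operatorname{Tr}\Omega$,

$$\|(U-V^{\otimes N})\rho\|_1\le\|(U-V^{\otimes N})\rho\Omega^{-1/2}\|_2\,\|\Omega^{1/2}\|_2\le54\sqrt d\operatorname{Tr}\Omega.$$

Letting $\eta\to0$ proves (16). Thus we obtain the upper bound in (1).

**Theorem 2.** *For all $N,d\ge2$, all symmetric $N$-qudit states and $D\in\{D_1,D_2,D_B\}$,*

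$$D^{\rm LU}\le D^{\rm col}\le109\sqrt d\;D^{\rm LU}.$$

## 5. Comparison between Local and Collective Unitaries near the GHZ State

We now show that the factor $\sqrt d$ is necessary. The construction uses a phase that winds once round a cycle, as in the chained Bell inequalities [12]. A related failure of symmetric optima, for orthogonal tensor approximations, was found in [13].

Let $N\ge4$ and $d\ge3$. Label the levels by $x\in\mathbb Z_d$ and put $\theta=2\pi/d$. Let $|x,b\rangle$ be the normalized Dicke state with $N-b$ particles in level $x$ and $b$ particles in level $x+1$. For even $N$ use only $b=N/2$. For odd $N$ use $b=2,\dots,N-2$. These vectors are orthonormal. Choose distinct $\alpha_x>0$ and set

$$\xi=\sum_x\alpha_x|x\rangle^{\otimes N},\qquad\xi'=\sum_x\alpha_xe^{ix\theta}|x\rangle^{\otimes N},$$

$$\zeta=\sum_{x,b}|x,b\rangle,\qquad\zeta'=\sum_{x,b}e^{i(x+b/N)\theta}|x,b\rangle.$$

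We compare $\psi_\eta=\xi+\eta\zeta$ and $\phi_\eta=\xi'+\eta\zeta'$, which have equal norms, as $\eta\downarrow0$.

### 5.1 Local Unitaries

Let $U$ apply $\operatorname{diag}(e^{ix\theta})$ to the first site only. Then $U\xi=\xi'$. Since $U$ preserves occupation numbers, with $\beta=b/N$ we get

$$\frac{\|U\psi_\eta-\phi_\eta\|^2}{\eta^2}=d\sum_b\Big((1-\beta)|1-e^{i\beta\theta}|^2+\beta|1-e^{i(1-\beta)\theta}|^2\Big). \tag{17}$$

For even $N$ this equals $4d\sin^2(\pi/2d)$. For odd $N$ it is at most $d\sum_b\beta(1-\beta)\theta^2\le(N-3)\pi^2/d$.

### 5.2 Collective Unitaries

Let $V_\eta\in U(d)$ minimize $\|V^{\otimes N}\psi_\eta-\phi_\eta\|$. The choice $\operatorname{diag}(e^{ix\theta/N})$, with $0\le x<d$, shows that the minimum is $O(\eta)$. Hence $\|V_\eta^{\otimes N}\xi-\xi'\|=O(\eta)$.

Both $\xi$ and $\xi'$ have the one-site reduced matrix $\operatorname{diag}(\alpha_x^2)$, so $V_\eta$ commutes with this matrix up to $O(\eta)$. As the $\alpha_x$ are distinct, the off-diagonal entries of $V_\eta$ are $O(\eta)$. Because $b\ge2$ and $N-b\ge2$, it follows that

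$$\langle x,b|V_\eta^{\otimes N}|\xi\rangle=O(\eta^2).$$

Pass to a sequence realizing the lower limit below, along which $V_\eta$ converges. Its limit is $\operatorname{diag}(z_x)$ with $z_x^N=e^{ix\theta}$. The numbers $\omega_x=e^{-i\theta/N}z_{x+1}/z_x$ satisfy

$$\omega_x^N=1,\qquad\prod_x\omega_x=e^{-2\pi i/N}.$$

Keeping only the components along the vectors $|x,b\rangle$, we find

$$\liminf_{\eta\downarrow0}\frac{\|V_\eta^{\otimes N}\psi_\eta-\phi_\eta\|^2}{\eta^2}\ge\sum_{x,b}|\omega_x^b-1|^2. \tag{18}$$

For even $N$, the signs $\omega_x^{N/2}$ have product $-1$, so the sum is at least $4$. For odd $N$, some $\omega_x\ne1$, and for this root $\sum_{b=0}^{N-1}|\omega_x^b-1|^2=2N$. Removing $b=0,1,N-1$ leaves at least $2N-8\ge N-3$.

For pure states, $D_B$ is the distance between unit vectors minimized over a phase, and that phase can be absorbed into $V$. Moreover $D_1=D_B(1-D_B^2/4)^{1/2}$ and $D_2=\sqrt2D_1$. Comparing (17) with (18) therefore bounds the limiting ratio for all three distances.

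**Theorem 3.** *Let $N\ge4$ and $d\ge3$. For each of $D_1,D_2,D_B$, even on pure states, $\kappa(N,d)\ge\sqrt d/\pi$. For even $N$,*

$$\kappa(N,d)\ge\frac1{\sqrt d\,\sin(\pi/2d)}\ge\frac{2\sqrt d}\pi>1.$$

For example, $\kappa(4,3)\ge2/\sqrt3$. Thus neither Theorem 1 nor the overlap theorem of [8] extends to any $d\ge3$. This completes the proof of (1).

## 6. Permutation Invariant Qubit States

A density matrix may commute with all permutations without being supported on $\mathcal S$. Collective rotations then do not suffice. For even $N$, let $\sigma_x,\sigma_y,\sigma_z$ be the Pauli matrices and consider

$$\rho_\pm=2^{-N}\Big(1+\tfrac13\big(\pm\sigma_x^{\otimes N}\pm\sigma_y^{\otimes N}+\sigma_z^{\otimes N}\big)\Big).$$

Applying $\sigma_z$ to one qubit exchanges these states. The expectation of $(n\cdot\vec\sigma)^{\otimes N}$ is $(\pm n_x^N\pm n_y^N+n_z^N)/3$. It is positive in every direction for $\rho_+$ and takes negative values for $\rho_-$, so no collective rotation relates them. In particular, Theorem 1 of [5] does not hold for all permutation invariant states. We show that one extra half-turn is enough, also for approximate equivalence.

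Let $N\ge3$, and write $\lesssim$ for inequality up to an absolute constant. In the normalized Pauli basis, permutation invariant operators become symmetric vectors in $(\mathbb C^4)^{\otimes N}$. Conjugation by $U_i$ becomes $1\oplus R_i$ with $R_i\in SO(3)$, which we denote simply by $R_i$. Take two such vectors with $\|\phi-(\bigotimes_iR_i)\psi\|=\varepsilon$. Section 4.2 supplies $\chi$ and rotations $C_i=R_r^{-1}R_i$ satisfying (13). Relabel the sites so that $\delta(C_i)$ is nondecreasing in $i$.

### 6.1 Removing the Half-Turns

A rotation $C$ through $\vartheta\in[0,\pi]$ has eigenvalues $1$ and $e^{\pm i\vartheta}$. Equation (7) has two consequences.

- If $\vartheta\ge\pi/2$, the half-turn $h(C)$ about the same axis satisfies $\delta(h(C))\le\sqrt2\,\delta(C)$.
- If $\vartheta\le2\pi/3$, then $C=e^{iX}$ with $iX\in\mathfrak{so}(3)$, $\|X\|\le\pi$ and $\delta(X)\le3\delta(C)$.

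We also have $\delta(CC')\le\delta(C)+2\delta(C')$. To see this, move $C'$ from site 1 to site 3, then $C$ to site 2, and finally $C'$ to site 2.

Call $C$ *near* $K$ if $K^{-1}C$ has angle at most $2\pi/3$. Equivalently, their unit quaternions have inner product at least $1/2$ in modulus.

Let $a$ be the first index for which $C_a$ is not near the identity, and put $Z=h(C_a)$. Then $C_a$ is near $Z$. Let $b>a$ be the first index for which $C_b$ is near neither the identity nor $Z$. The vector part of the quaternion of $C_b$ has length greater than $\sqrt3/2$, so the axes of $C_b$ and $Z$ have inner product less than $1/\sqrt3$ in modulus. Hence $Zh(C_b)$ rotates through more than $\pi/2$, about an axis perpendicular to that of $Z$. Put $Z'=h(Zh(C_b))$. The bounds above give

$$\delta(Z)\lesssim\delta(C_a),\qquad\delta(Z'),\ \delta(ZZ')\lesssim\delta(C_b).$$

The commuting involutions $1,Z,Z',ZZ'$ correspond to an orthonormal basis of the quaternions, so every rotation is near one of them. Choose $K_i$ among them with $C_i$ near $K_i$, taking $K_i=1$ for $i<a$ and $K_i\in\{1,Z\}$ for $i<b$. If $a$ or $b$ does not exist, the later stages are omitted. Thus

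$$C_i=K_ie^{iX_i},\qquad\sum_i\big(\delta(K_i)^2+\delta(X_i)^2\big)\lesssim\varepsilon^2.$$

### 6.2 Collecting the Half-Turns on One Qubit

The operator $W=e^{i\bar X}$ is a rotation, and $N\delta(W)^2\lesssim\varepsilon^2$. Put $\chi'=W^{\otimes N}\chi$. By (15) and (9),

$$\Big\|\Big(\bigotimes_ie^{iX_i}\Big)\chi-\chi'\Big\|\lesssim\varepsilon,\qquad\sum_i\delta_{\chi'}(K_i)^2\lesssim\varepsilon^2.$$

Pair off sites with equal $K_i$. The pair $\{i,j\}$ contributes an involution $T=K_i^{(i)}K_i^{(j)}$ with $\|(T-1)\chi'\|=\delta_{\chi'}(K_i)$. These involutions commute, and simultaneous diagonalization gives

$$\Big\|\Big(\prod T-1\Big)\chi'\Big\|^2\le\sum\|(T-1)\chi'\|^2\lesssim\varepsilon^2.$$

At most four factors remain unpaired. Each can be moved to site 1 with error at most $\delta_{\chi'}(K_i)\lesssim\varepsilon$. If $K$ is their product, then (13) and the triangle inequality give

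$$\big\|\phi-(R_rKR_r^{-1})^{(1)}(R_rW)^{\otimes N}\psi\big\|\lesssim\varepsilon.$$

Taking $\psi,\phi$ to be $\rho,\sigma$ treats the Hilbert–Schmidt distance. For the Bures distance, take $\sqrt\rho,\sqrt\sigma$ instead and use

$$D_B\le\|\sqrt\sigma-\sqrt\rho\|_2\le\sqrt2\,D_B.$$

This follows from $F^2\le\operatorname{Tr}\sqrt\sigma\sqrt\rho\le F$ for $F=\|\sqrt\sigma\sqrt\rho\|_1$, where Hölder's inequality gives $F\le\|\sigma^{1/4}\rho^{1/4}\|_2$. Thus we obtain the last result.

**Theorem 4.** *There is an absolute constant $c$ with the following property. Let $\rho,\sigma$ be permutation invariant states of $N\ge3$ qubits, and let $D$ be $D_2$ or $D_B$. Then some $U$, consisting of a collective rotation followed by at most one half-turn of a single qubit, satisfies*

$$D(\sigma,U\rho U^\dagger)\le c\,D^{\rm LU}(\sigma,\rho).$$

*For even $N$, the half-turn cannot be omitted.*

## 7. Conclusion

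The space of LU classes of symmetric $N$-qubit mixed states is isometric to the space of their multiaxial data modulo one rotation. Among all local dimensions, only $d=2$ permits an exact reduction to collective unitaries for every $N$. For qudits the worst-case loss has order exactly $\sqrt d$, uniformly in $N\ge4$. For permutation invariant qubit states, one additional half-turn keeps the loss bounded. We have not determined the exact value of $\kappa(N,d)$ for $d\ge3$, nor whether Theorem 4 holds for the trace distance.
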